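\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\tM}{\widetilde{\mathfrak{M}}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\tH}{\widetilde{\mathfrak{H}}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\tPi}{\widetilde{\Pi}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
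\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[The categorical action on quiver varieties]{A direct proof of the geometric categorical action on quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cautis, Kamnitzer and Licata proved that Hecke correspondences define a geometric categorical $\g$ action on Nakajima quiver varieties. We give a short proof of their theorem, with the same kernels and gradings, which does not assume the case $\g=\slt$. The $\slt$ relations follow from Koszul complexes and Bott's formula on projective space. The Serre relation and the deformation conditions are pulled back from quiver representations of dimension at most three.
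\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quiver varieties and categorical actions}

Nakajima \cite{Nak98,Nak01} realized representations of Kac-Moody algebras and their quantum loop algebras on the homology and K-theory of quiver varieties. The generators act through Hecke correspondences. Cautis, Kamnitzer and Licata \cite{CKL} showed that, for simply-laced $\g$, suitable line bundles on these correspondences satisfy the relations of $U_q(\g)$ already in the derived category. More precisely, they form a \emph{geometric categorical $\g$ action} in the sense of \cite{CK}. This is a list of eleven conditions, recalled in section \ref{sec:def}. By \cite{CK} it yields a braid group action on the derived categories.

The proof in \cite{CKL} has several layers. The $\slt$ relations are first established on convolution varieties in the affine Grassmannian \cite{CKL1} and restricted to cotangent bundles of Grassmannians \cite{CKL2}. They are then carried to quiver varieties through two auxiliary families of varieties, which requires a formalism for comparing kernels and morphisms along locally closed embeddings. The Serre relation uses the $\slt$ relations, through $\Hom$ calculations from \cite{CK}. The canonical bundle of a Hecke correspondence and the flatness of a rank 2 deformation each need a separate construction.

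In this paper we check all eleven conditions on the quiver varieties themselves. From the papers \cite{CK,CKL1,CKL2,CKL} we take the definitions but assume no result. About quiver varieties we assume only their construction as quotients and their connectedness.

\subsection{Outline of the proof}

A point of a Hecke correspondence is a pair $S\subset V$ of stable framed representations. We look at such a pair in two ways.

First, we remember only the quotient $V/S$. \emph{This map is smooth}, for every dimension vector and over the whole deformation (Proposition \ref{prop:smooth}). It supplies every dimension, transversality and flatness statement that we need. It also reduces the Serre relation to a calculation on two planes meeting in a point, and the rank 2 deformation to the family $xy=t$.

Second, we remember only $V$ or only $S$. Either way the correspondence is the zero scheme of a regular section on a Grassmann bundle (Lemma \ref{lem:grass}). The adjunction formula gives its canonical bundle, and a convolution of two kernels becomes a Koszul complex on a projective bundle. For the commutator relation the two Koszul complexes are compared on a blow-up. The difference is computed by Bott's formula, and the multiplicity space $H^\star(\p^{n-1})$ in the relation comes from the groups $H^p(\Omega^p)$, $0\le p<n$.

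\subsection{Relation to earlier work}

The closest earlier work on the commutator is that of Negu\c{t} and Zhao. The space $\fY$ in section \ref{sec:EF} is Negu\c{t}'s quadruple moduli space \cite{Neg}. The idea of viewing it as a blow-up and comparing Koszul complexes term by term is due to Zhao. He used it in \cite{Z1} to prove an analogue of condition (\ref{co:EF}) for moduli of sheaves on surfaces. In \cite{Z2} he identified $\fY$ with two derived blow-ups for arbitrary quiver varieties, and announced an application to commutators. Our Lemma \ref{lem:blowup} is an elementary form of his vanishing theorems \cite{Z2,Z3}. Here we only need to blow up a section of a projective bundle, so the theory of derived blow-ups is not required.

Proposition \ref{prop:smooth} is a relative version of Nakajima's argument that the moment map is a submersion at stable points \cite{Nak98}. Other smoothness results for nested quiver varieties appear in \cite{Z2,GGS}. The linear algebra at one vertex in section \ref{sec:vertex} is also Nakajima's, and underlies the reduction to $\slt$ in \cite{Nak01,CKL}. Conditions (\ref{co:EE}) and (\ref{co:EEdef}) are excess intersection calculations, as in \cite{CKL1}. The two short exact sequences in section \ref{sec:rank2} come from \cite{CK,CKL}. The one for the Serre relation is proposed in a remark of \cite{CKL} and set aside as the longer route. Proposition \ref{prop:smooth} is what makes it short.

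\section{Geometric categorical $\g$ actions}

In this section we fix notation, list the standard tools that we use, and recall the definition.

\subsection{Weights and kernels}

Let $\Gamma$ be a finite graph with vertex set $I$, having no loops or multiple edges, and let $\g$ be its Kac-Moody algebra. The weight lattice $X$ has a symmetric form $\la\cdot,\cdot\ra$, independent simple roots $\alpha_i$ and fundamental weights $\Lambda_i$. Thus $\la\Lambda_i,\alpha_j\ra=\delta_{ij}$ and $\la\alpha_i,\alpha_i\ra=2$, while for $i\ne j$ the number $\la\alpha_i,\alpha_j\ra$ is $-1$ if $i,j$ are adjacent and $0$ otherwise. Let $\h'=\{\sum t_i\Lambda_i\}\cong\C^I$.

We write $D(Y)$ for the bounded derived category of $\C^\times$-equivariant coherent sheaves on $Y$ and $\{1\}$ for the equivariant shift. Functors are derived, and we often omit $\otimes$ between line bundles. Put
$$H^\star(\p^r)=\bigoplus_{k=0}^r\C[2k-r]\{r-2k\},\qquad H^\star(\p^{-1})=0.$$

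A kernel is an object $\sP\in D(Y\times Y')$, with $Y,Y'$ smooth, whose support is proper over both factors. Convolution is $\sQ*\sP=p_{13*}(p_{12}^*\sP\otimes p_{23}^*\sQ)$. The adjoint kernels are $\sP_R=\sP^\vee\otimes\omega_Y[\dim Y]$ and $\sP_L=\sP^\vee\otimes\omega_{Y'}[\dim Y']$. By Grothendieck duality $\sP_L*(\cdot)$ is left adjoint to $\sP*(\cdot)$. If $\sP$ is a line bundle $\sL$ on a smooth closed subvariety $B$, then
\begin{equation}\label{eq:adj}
\sP_L=\sL^{-1}\omega_{B/Y}[\dim B-\dim Y],\qquad \sP_R=\sL^{-1}\omega_{B/Y'}[\dim B-\dim Y'].
\end{equation}

\subsection{Standard tools}

We use three general facts. The first two contain all the derived algebraic geometry in the paper.

\smallskip\noindent\textbf{Base change.} Base change and the projection formula hold for derived fibre products of quasi-projective schemes, also equivariantly \cite[Proposition 3.10]{BFN}. So a convolution of line bundles on smooth correspondences is the pushforward of their tensor product from the derived fibre product of the correspondences. The latter is the ordinary fibre product whenever that has the expected dimension.

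\smallskip\noindent\textbf{Koszul complexes.} The derived zero locus of a section $s$ of a vector bundle $\sG$ has as structure sheaf the Koszul complex, with $\Lambda^k\sG^\vee$ in degree $-k$. Its formation commutes with pullback. On a smooth variety, $s$ is \emph{regular} if its zero scheme has codimension $\rk\sG$, and then the derived and ordinary zero loci agree. If $s$ is a regular section of a subbundle $\sG'\subset\sG$, then $\sH^{-k}$ of the Koszul complex is the restriction of $\Lambda^k(\sG/\sG')^\vee$ to the zero scheme. Indeed, this subbundle of $\Lambda^k\sG^\vee$ consists of cycles, and one checks the claim by splitting $\sG$ locally.

\smallskip\noindent\textbf{Bott's formula} \cite{Bott}. Let $\pi$ be the bundle of lines $\ell$ in a vector bundle $\sN$ of rank $m+1$, and let $\Omega=\Hom(\sN/\ell,\ell)$ be its relative cotangent bundle. For $0\le p\le m$,
\begin{equation}\label{eq:bott}
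\pi_*\Omega^p=\sO[-p],\qquad \pi_*(\Omega^p\otimes\ell^e)=0\quad\text{if }1\le e\le m-p.
\end{equation}
Moreover, Serre duality gives
\begin{equation}\label{eq:serre}
\pi_*\ell^{\,m+1+l}=\Sym^l\sN\otimes\det\sN\,[-m]\quad\text{for }l\ge0.
\end{equation}

\subsection{The definition}\label{sec:def}

A \textbf{geometric categorical $\g$ action} \cite{CK,CKL} is given by smooth connected varieties $Y(\lambda)$ for $\lambda\in X$, flat deformations $\tY(\lambda)\to\h'$ of them, and kernels
$$\sE_i^{(r)}(\lambda)\in D(Y(\lambda)\times Y(\lambda+r\alpha_i)),\qquad \sF_i^{(r)}(\lambda)\in D(Y(\lambda+r\alpha_i)\times Y(\lambda)).$$
We drop $(r)$ when $r=1$, and write $\tY_i(\lambda)$ for the part of $\tY(\lambda)$ over $\C\Lambda_i$. With $n=\la\lambda,\alpha_i\ra$, the conditions are as follows.
\begin{enumerate}
\item\label{co:hom} $\Hom$ spaces in $D(Y(\lambda))$ have finite dimension.
\item\label{co:sheaf} The kernels $\sE_i^{(r)}$ and $\sF_i^{(r)}$ are sheaves.
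\item\label{co:adj} For $m=r(n+r)$ we have $\sE_i^{(r)}(\lambda)_R\cong\sF_i^{(r)}(\lambda)[m]\{-m\}$ and $\sE_i^{(r)}(\lambda)_L\cong\sF_i^{(r)}(\lambda)[-m]\{m\}$.
\item\label{co:EE} $\sH^*(\sE_i*\sE_i^{(r)})\cong\sE_i^{(r+1)}\otimes H^\star(\p^r)$.
\item\label{co:EF} There is an object $\sP$ with $\sH^*(\sP)\cong\sO_\Delta\otimes H^\star(\p^{|n|-1})$ such that
\begin{align*}
\sE_i(\lambda-\alpha_i)*\sF_i(\lambda-\alpha_i)&\cong\sF_i(\lambda)*\sE_i(\lambda)\oplus\sP&&\text{if }n\ge0,\\
\sF_i(\lambda)*\sE_i(\lambda)&\cong\sE_i(\lambda-\alpha_i)*\sF_i(\lambda-\alpha_i)\oplus\sP&&\text{if }n\le0.
\end{align*}
\item\label{co:EEdef} If $i_{12}$ and $i_{23}$ are induced by the inclusion of the middle factor $Y(\lambda+\alpha_i)$ in $\tY_i(\lambda+\alpha_i)$, then
$$\sH^*(i_{23*}\sE_i*i_{12*}\sE_i)\cong\sE_i^{(2)}[-1]\{1\}\oplus\sE_i^{(2)}[2]\{-3\}.$$
\item\label{co:supp} Let $k\ge1$. If $n\ge0$, the image in $Y(\lambda)$ of the support of $\sE_i^{(r)}(\lambda)$ does not lie in that of $\sE_i^{(r+k)}(\lambda)$. If $n\le0$, the same holds for $\sE_i^{(r)}(\lambda-r\alpha_i)$ and $\sE_i^{(r+k)}(\lambda-(r+k)\alpha_i)$.
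\item\label{co:serre} For $i,j$ adjacent, $\sE_i*\sE_j*\sE_i\cong\sE_i^{(2)}*\sE_j\oplus\sE_j*\sE_i^{(2)}$. For $i\ne j$ not adjacent, $\sE_i*\sE_j\cong\sE_j*\sE_i$.
\item\label{co:EiFj} For $i\ne j$, $\sF_j*\sE_i\cong\sE_i*\sF_j$.
\item\label{co:Edef} $\sE_i$ deforms to an object on the part of $\tY(\lambda)\times_{\h'}\tY(\lambda+\alpha_i)$ over $\alpha_i^\perp$.
\item\label{co:Eijdef} For $i,j$ adjacent, there is a non-zero map $T_{ij}:\sE_i*\sE_j[-1]\{1\}\to\sE_j*\sE_i$, unique up to scalar. Its cone $\sE_{ij}$ deforms to an object on the part of $\tY(\lambda)\times_{\h'}\tY(\lambda+\alpha_i+\alpha_j)$ over $(\alpha_i+\alpha_j)^\perp$.
\end{enumerate}

\begin{Remark}
Some $Y(\lambda)$ are empty, and two conventions are then implicit in \cite{CK,CKL}. Condition (\ref{co:supp}) concerns non-zero kernels $\sE_i^{(r)}$, and $T_{ij}=0$ if its source or target is zero.
\end{Remark}

\section{Categorical $\g$ actions on quiver varieties}

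In this section we introduce the varieties and kernels and state the theorem.

\subsection{Quiver varieties and their deformations}

Let $H$ be the set of oriented edges of $\Gamma$, with reversal $h\mapsto\bar h$, and choose signs $\epsilon(h)=-\epsilon(\bar h)$. For $I$-graded vector spaces put
$$\rL(V,V')=\bigoplus_{i\in I}\Hom(V_i,V'_i),\qquad \rE(V,V')=\bigoplus_{h\in H}\Hom(V_{out(h)},V'_{in(h)}).$$
Fix $W$ of dimension $w$. To $V$ of dimension $v$ we attach the weight $\lambda=\Lambda_w-\alpha_v$, where $\Lambda_w=\sum w_i\Lambda_i$ and $\alpha_v=\sum v_i\alpha_i$. A framed representation on $V$ is a triple
$$(B,p,q)\in\rE(V,V)\oplus\rL(V,W)\oplus\rL(W,V),$$
and we usually denote it by $V$. It is \emph{stable} if $\ker p$ contains no non-zero $B$-invariant graded subspace. Its moment map is
$$\mu=\sum_{h\in H}\epsilon(h)B_hB_{\bar h}+qp\in\rL(V,V).$$

Let $\tM(\lambda)\to\h'$ be the quotient by $\prod\GL(V_i)$ of the scheme of stable $(B,p,q)$ and $t\in\h'$ with $\mu_i=t_i\cdot\mathrm{id}$ for all $i$. Its central fibre is the \textbf{quiver variety} $\M(\lambda)$. For weights not of the form $\Lambda_w-\alpha_v$ these spaces are empty. We use the following two facts.
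\begin{itemize}
\item The quotient is quasi-projective, the quotient map is a principal bundle, and $\M(\lambda)$ is projective over the affine quotient $\M_0(\lambda)$ of $\mu^{-1}(0)$ \cite[section 3]{Nak98}.
\item $\M(\lambda)$ is connected or empty \cite[section 1]{CB}.
\end{itemize}

The group $\C^\times$ scales $(B,p,q)$ with weight $1$ and $t$ with weight $2$. The $V_i$ descend to equivariant vector bundles, and the $W_i$ to trivial ones. As in \cite{CKL}, the shift is normalized so that $B_h:V_{out(h)}\to V_{in(h)}\{1\}$ is equivariant, and likewise for $p$ and $q$. We set
$$N_i=N_i(V)=W_i\oplus\bigoplus_{in(h)=i}V_{out(h)}.$$

\subsection{The Hecke correspondences and the kernels}

By a \emph{subobject} of $V$ we mean a $B$-invariant graded subspace $S$ containing $\im q$. If $V$ is stable with $\mu=t$, then so is $S$. For $d\in\mathbb{N}^I$, let $\tH_d(\lambda)$ be the scheme of pairs $S\subset V$, where $V\in\tM(\lambda)$ and $S$ is a subobject of codimension $d$. It is closed in a product of Grassmann bundles over $\tM(\lambda)$, and $S$ defines a map to $\tM(\lambda+\alpha_d)$. Let $\fH_d(\lambda)$ be its fibre over $t=0$.

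The Hecke correspondence is $\B_i^{(r)}(\lambda)=\fH_{re_i}(\lambda)$, where $e_i$ is the $i$th basis vector. We will see that it is a smooth closed subvariety of $\M(\lambda)\times\M(\lambda+r\alpha_i)$. The kernels of \cite{CKL} are the following line bundles on it:
\begin{equation}\label{eq:kernels}
\begin{aligned}
\sE_i^{(r)}(\lambda)&=\big(\det(V_i)\det(S_i)\det(N_i)^{-1}\big)^r\{-rv_i\},\\
\sF_i^{(r)}(\lambda)&=\det(V_i/S_i)^{\la\lambda,\alpha_i\ra+r}\{r(v_i-r)\}.
\end{aligned}
\end{equation}

\subsection{Main result}

\begin{Theorem}[Cautis-Kamnitzer-Licata]\label{thm:main}
With $Y(\lambda)=\M(\lambda)$ and $\tY(\lambda)=\tM(\lambda)$, the kernels \eqref{eq:kernels} form a geometric categorical $\g$ action.
\end{Theorem}

The proof occupies the remaining four sections.

\section{The geometry of Hecke correspondences}

In this section we establish the two descriptions on which the proof rests.

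\subsection{Passing to the quotient}

\begin{Lemma}\label{lem:stable}
Let $V$ be stable and let $S$ be any framed representation. If $\xi\in\rL(S,V)$ commutes with all $B_h$ and $p\xi=0$, then $\xi=0$. Consequently $\tH_d(\lambda)\to\tM(\lambda)\times_{\h'}\tM(\lambda+\alpha_d)$ is a closed embedding.
\end{Lemma}
\begin{proof}
Stability says that the maps $pB_{h_1}\cdots B_{h_k}$, $k\ge0$, have no common kernel, and all of them kill $\im\xi$. This argument works in families, where finitely many of these maps embed $V$ as a subbundle of a trivial bundle. So there is at most one map $S\to V$ compatible with $B$ and $p$. Thus our morphism is a monomorphism, and it is proper.
\end{proof}

Fix a graded space $Q$ of dimension $d$, put $G_d=\prod\GL(Q_i)$, and define the scheme
$$\tPi_d=\Big\{(B,t)\in\rE(Q,Q)\times\h' : \sum_{in(h)=i}\epsilon(h)B_hB_{\bar h}=t_i\cdot\mathrm{id}_{Q_i}\text{ for all }i\Big\}.$$
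Let $\Pi_d$ be its fibre over $t=0$. There is no framing or stability condition here.

\begin{Proposition}\label{prop:smooth}
The morphism $\rho:\tH_d(\lambda)\to[\tPi_d/G_d]$ which sends $S\subset V$ to $V/S$ is smooth, of relative dimension $\la\Lambda_w,\Lambda_w\ra-\la\lambda,\lambda+\alpha_d\ra$.
\end{Proposition}
\begin{proof}
Fix graded spaces $S\subset V$ with $V/S=Q$. The triples $(B,p,q)$ for which $S$ is a subobject form a vector space. It surjects onto $\rE(Q,Q)$ with kernel
$$U_0=\rE(V,S)\oplus\rL(V,W)\oplus\rL(W,S).$$
Pull this affine bundle back to $\tPi_d$ and let $U$ be the stable locus in the result. On $U$ the endomorphism $\mu-t$ induces zero on $Q$, so it is a map $U\to\rL(V,S)$. The quotient of its zero scheme by the stabilizer of $S$ in $\prod\GL(V_i)$ is $\tH_d(\lambda)$.

We claim that the differential $d\mu:U_0\to\rL(V,S)$ along the fibres is everywhere onto. The trace pairing of $\xi\in\rL(S,V)$ with $d\mu(\delta B,\delta p,\delta q)$ is
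$$\sum_h\epsilon(h)\operatorname{tr}\big(\delta B_h(B_{\bar h}\xi-\xi B_{\bar h})\big)+\operatorname{tr}(\delta q\,p\,\xi)+\operatorname{tr}(\delta p\,\xi\,q).$$
If this vanishes on $U_0$, then $\xi$ commutes with $B$ and $p\xi=0$. So $\xi=0$ by Lemma \ref{lem:stable}, which proves the claim.

By the Jacobian criterion the zero scheme is smooth over $\tPi_d$, of relative dimension $\dim U_0-\dim\rL(V,S)$. The stabilizer of $S$ surjects onto $G_d$ with kernel of dimension $\dim\rL(V,S)$. Hence $\rho$ is smooth of relative dimension
\begin{align*}
\dim U_0-2\dim\rL(V,S)&=\la\Lambda_w,\alpha_v+\alpha_{v-d}\ra-\la\alpha_v,\alpha_{v-d}\ra\\
&=\la\Lambda_w,\Lambda_w\ra-\la\lambda,\lambda+\alpha_d\ra.\qedhere
\end{align*}
\end{proof}

We have $\tPi_0=\h'$ and $\tPi_{re_i}=\alpha_i^\perp$ for $r\ge1$. This gives the following. Here and below, dimension formulas assert that the space is of pure dimension or empty.

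\begin{Corollary}\label{cor:dim}
The maps $\tM(\lambda)\to\h'$ and $\tH_{re_i}(\lambda)\to\alpha_i^\perp$ are smooth, and hence flat. Their central fibres have dimensions
\begin{align*}
\dim\M(\lambda)&=\la\Lambda_w,\Lambda_w\ra-\la\lambda,\lambda\ra,\\
\dim\B_i^{(r)}(\lambda)&=\dim\M(\lambda)-r(n+r)=\dim\M(\lambda+r\alpha_i)+r(n+r),
\end{align*}
where $n=\la\lambda,\alpha_i\ra$.
\end{Corollary}

In particular, a fibre product of Hecke correspondences leading from $\M(\lambda)$ to $\M(\lambda')$ has expected dimension $\frac12(\dim\M(\lambda)+\dim\M(\lambda'))$.

\subsection{Linear algebra at one vertex}\label{sec:vertex}

Fix $i$. From now until the end of section \ref{sec:sl2} we write $N=N_i$, $v=v_i$ and $n=\la\lambda,\alpha_i\ra$. The arrows leaving and entering $i$ give maps
$$V_i\{-1\}\xrightarrow{\ a=(p_i,\,B_{\bar h})\ }N\xrightarrow{\ b=(q_i,\,\epsilon(h)B_h)\ }V_i\{1\},\qquad ba=t_i.$$
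By stability $a$ is injective at every point. So $A=\im a\cong V_i\{-1\}$ is a subbundle of $N$, with
$$\rk A=v,\qquad \rk N/A=v+n.$$
The map $z=ab:N\to N\{2\}$ has image in $A\{2\}$ and acts on $A$ by $t_i$. On $\M(\lambda)$ it therefore induces a map $\psi_i:N/A\to A\{2\}$.

On $\B_i^{(r)}(\lambda)$, the representations $V$ and $S$ have the same $N$ and $z$, and they give subbundles $A\supset A'$. In these terms \eqref{eq:kernels} reads
\begin{equation}\label{eq:kernelsA}
\begin{aligned}
\sE_i^{(r)}(\lambda)&=\big(\det(A)\det(A')\det(N)^{-1}\big)^r\{r(v-r)\},\\
\sF_i^{(r)}(\lambda)&=\det(A/A')^{n+r}\{r(v+n)\}.
\end{aligned}
\end{equation}

\begin{Lemma}\label{lem:grass}
$\B_i^{(r)}(\lambda)$ is the zero scheme of a regular section, induced by $z$, of each of the following bundles:
\begin{itemize}
\item[(a)] $\Hom(N/A,A/A')\{2\}$, on the Grassmann bundle over $\M(\lambda)$ of subspaces $A'\subset A$ of codimension $r$;
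\item[(b)] $\Hom(A/A',A')\{2\}$, on the Grassmann bundle over $\M(\lambda+r\alpha_i)$ of subspaces $A/A'\subset N/A'$ of dimension $r$;
\item[(c)] for $r=1$, $\Hom(N/A',A/A')\{2\}$, on the bundle over $\tM(\lambda)|_{\C\Lambda_i}$ of hyperplanes $A'\subset A$.
\end{itemize}
\end{Lemma}
\begin{proof}
A subobject of codimension $re_i$ is the same as a subspace $S_i\subset V_i$ of codimension $r$ containing $\im b$. Equivalently, it is a subspace $A'\subset A$ containing $\im z$. This identifies the zero scheme in (a). In (c) the section restricts to $t_i$ on $A/A'$, so the zero scheme is the same.

For (b), start from $S$. An extension $V$ is determined by $A\supset A'$, since $a$ must be the inclusion and $b$ must be $z$. For any such $A$ the moment map away from $i$ is that of $S$, and the equation at $i$ is $z|_A=0$. Stability is automatic. Indeed, an invariant subspace of $\ker p$ meets $S$ trivially, so it is concentrated at $i$, and is therefore killed by the injective map $a$.

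These identifications are valid in families. The three sections are regular by Corollary \ref{cor:dim}.
\end{proof}

\section{The basic relations}

In this section we check conditions (\ref{co:hom})--(\ref{co:adj}). Condition (\ref{co:sheaf}) holds by definition.

\subsection{Proof of (\ref{co:hom})}

Since $\M(\lambda)$ is smooth and projective over $\M_0(\lambda)$, the non-equivariant $\Hom$ between two objects is a finitely generated graded module over $\C[\M_0(\lambda)]$. This ring is graded by polynomial degree, with finite dimensional pieces. So each graded piece of the module is finite dimensional, and the equivariant $\Hom$ is one of these pieces. \qed

\subsection{Proof of (\ref{co:adj})}

On $\B=\B_i^{(r)}(\lambda)$ consider the bundles $T=\Hom(A',A/A')$ and $T'=\Hom(A/A',N/A)$. Their ranks are $r(v-r)$ and $r(v+n)$, so $\rk T'-\rk T=r(n+r)=m$. The line bundle
$$\delta=\det(T)^{-1}\det(T')^{-1}=\big(\det(A)\det(A')\det(N)^{-1}\big)^r\det(A/A')^{n+r}$$
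satisfies $\sE_i^{(r)}\otimes_{\sO_\B}\sF_i^{(r)}=\delta\{\rk T+\rk T'\}$ by \eqref{eq:kernelsA}.

In Lemma \ref{lem:grass}(a) the relative tangent bundle of the Grassmann bundle is $T$, and the normal bundle of $\B$ is $T'^\vee\{2\}$. In (b) they are $T'$ and $T^\vee\{2\}$. Hence
$$\omega_{\B/\M(\lambda)}=\delta\{2\rk T'\},\qquad\omega_{\B/\M(\lambda+r\alpha_i)}=\delta\{2\rk T\}.$$
By \eqref{eq:adj} and Corollary \ref{cor:dim}, the left adjoint of $\sE_i^{(r)}$ is $\sF_i^{(r)}[-m]\{m\}$ and the right adjoint is $\sF_i^{(r)}[m]\{-m\}$. \qed

\section{The $\slt$ relations}\label{sec:sl2}

In this section we deduce conditions (\ref{co:EE})--(\ref{co:supp}) from Lemma \ref{lem:grass}. We will repeatedly use the following observation. If a complex is an iterated extension of sheaves placed in degrees that pairwise differ by at least two, then these are its cohomology sheaves.

\subsection{Proof of (\ref{co:EE}) and (\ref{co:EEdef})}

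The ordinary fibre product of $\B_i^{(r)}(\lambda)$ and $\B_i(\lambda+r\alpha_i)$ is the scheme $F$ of flags $A''\subset A'\subset A$ with $\im z\subset A''$ and $z(A)=0$. Forgetting $A'$ is a $\p^r$-bundle $\pi:F\to\B_i^{(r+1)}(\lambda)$, with tautological line $\ell=A'/A''$ and relative cotangent bundle $\Omega=\Hom(A/A',\ell)$. By \eqref{eq:kernelsA}, the product on $F$ of the line bundles $\sE_i^{(r)}(\lambda)$ and $\sE_i(\lambda+r\alpha_i)$ is
\begin{equation}\label{eq:EEline}
\pi^*\sE_i^{(r+1)}\otimes\det(A/A')^{-1}\ell^{\,r}\{r\}=\pi^*\sE_i^{(r+1)}\otimes\Omega^r\{r\}.
\end{equation}

By Lemma \ref{lem:grass}(a), the derived fibre product is the derived zero locus of a section of $\Hom(N/A',\ell)\{2\}$ on the bundle of hyperplanes $A''\subset A'$ over $\B_i^{(r)}(\lambda)$. Since $z(A)=0$, the section lies in the subbundle $\Hom(N/A,\ell)\{2\}$. It is regular there, because $F$ has codimension $v+n$ by Corollary \ref{cor:dim}. The quotient bundle is $\Omega\{2\}$. So the structure sheaf of the derived fibre product has $\sH^{-k}=\Lambda^k\Omega^\vee\{-2k\}$.

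Tensor with \eqref{eq:EEline} and push forward. By \eqref{eq:bott}, $\sE_i*\sE_i^{(r)}$ is an iterated extension of
$$\sE_i^{(r+1)}\otimes\pi_*\Omega^{r-k}[k]\{r-2k\}=\sE_i^{(r+1)}[2k-r]\{r-2k\},\qquad 0\le k\le r.$$
This proves (\ref{co:EE}).

For (\ref{co:EEdef}) take $r=1$ and use Lemma \ref{lem:grass}(c) in place of (a). The only change is that the quotient bundle becomes $\Hom(A/A'',\ell)\{2\}$. The three exterior powers of its dual, tensored with $\Omega\{1\}$, are
$$\Omega\{1\},\qquad (A/A'')\otimes\ell^{-1}\otimes\Omega\{-1\},\qquad\sO\{-3\},$$
in degrees $0,-1,-2$. The second is $\sO(-1)^{\oplus2}$ on each fibre of $\pi$, so it pushes forward to zero. The other two contribute $\sE_i^{(2)}[-1]\{1\}$ and $\sE_i^{(2)}[2]\{-3\}$. \qed

\subsection{Proof of (\ref{co:EF})}\label{sec:EF}

We begin with two general lemmas. Let $\Sigma$ be a smooth closed subvariety of a smooth variety $R$, with normal bundle $\sN$ of rank $c\ge0$. Let $\beta:\widetilde R\to R$ be its blow-up, with exceptional divisor $D$. A section $s$ of a bundle $\sG$ which vanishes on $\Sigma$ induces a section $\tilde s$ of $\beta^*\sG(-D)$. We get a map $\gamma:\widetilde Z\to Z$ from the derived zero locus of $\tilde s$ to that of $s$.

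\begin{Lemma}[cf. \cite{Z1,Z2,Z3}]\label{lem:blowup}
Let $m\ge0$. The cone of $\sO_Z\to\gamma_*\sO_{\widetilde Z}(mD)$, pushed forward to $R$, is an iterated extension of the following shifted bundles on $\Sigma$:
$$\Lambda^k\sG^\vee\otimes\Sym^l\sN\otimes\det\sN\,[k+1-c],\qquad 0\le k\le\rk\sG,\quad 0\le l\le k+m-c.$$
In particular the map is an isomorphism if $\rk\sG+m<c$.
\end{Lemma}
\begin{proof}
On the $k$th terms of the Koszul complexes, the map is $\Lambda^k\sG^\vee$ tensored with the natural map $\sO_R\to\beta_*\sO((k+m)D)$. If $c=0$, then $\widetilde R$ is empty and the cone of the latter is $\sO_R[1]$, as claimed. If $c>0$, then $\beta_*\sO=\sO_R$, so this cone is an iterated extension of the objects $\beta_*\sO_D(eD)$ for $1\le e\le k+m$. Now $D$ is the bundle of lines in $\sN$, and $\sO_D(D)$ is the tautological line. By \eqref{eq:bott} and \eqref{eq:serre}, $\beta_*\sO_D(eD)$ is zero for $0<e<c$ and is $\Sym^{e-c}\sN\otimes\det\sN[1-c]$ for $e\ge c$.
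\end{proof}

\begin{Lemma}\label{lem:diag}
Let $M$ be a smooth variety and let $\sP\in D(M\times M)$ be set-theoretically supported on the diagonal. If each $\sH^k(p_{1*}\sP)$ is a line bundle or zero, then $\sH^k(\sP)\cong\Delta_*\sH^k(p_{1*}\sP)$.
\end{Lemma}
\begin{proof}
The support is finite over $M$, so $p_{1*}\sH^k(\sP)=\sH^k(p_{1*}\sP)$. For a local function $f$ on $M$, the function $f\otimes1-1\otimes f$ acts on this sheaf by a nilpotent $\sO_M$-linear endomorphism. On a line bundle over a reduced scheme such an endomorphism is zero. So the ideal of the diagonal kills $\sH^k(\sP)$.
\end{proof}

We now prove (\ref{co:EF}). Write $\M=\M(\lambda)$, and abbreviate the two convolutions in (\ref{co:EF}) to $\sE*\sF$ and $\sF*\sE$. Until the last step we assume $n\ge0$.

\smallskip\noindent\emph{Step 1: the two convolutions.}
Put
$$\B_+=\B_i(\lambda-\alpha_i)=\{A\subset A^+\},\qquad\B_-=\B_i(\lambda)=\{A^-\subset A\}.$$
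Let $Z_\pm$ be the derived fibre product of $\B_\pm$ with itself over $\M(\lambda\mp\alpha_i)$, with its map $f_\pm:Z_\pm\to\M\times\M$. Write $A$ and $A'$ for the bundles coming from the two factors $\M$, and put
$$L_+=A^+/A,\qquad L_-=A'/A^-,\qquad K=\det(A)\det(A')\det(N)^{-1}\{2v+n-1\}.$$
Here $K$ is a line bundle on $\M\times\M$. One may take $N$ from either factor, as the two choices agree on $Z_\pm$. Multiplying the line bundles \eqref{eq:kernelsA} gives
\begin{equation}\label{eq:EF}
\sE*\sF=K\otimes f_{+*}L_+^n,\qquad\sF*\sE=K\otimes f_{-*}L_-^n.
\end{equation}

Apply Lemma \ref{lem:grass} to the second copy of $\B_\pm$. It presents $Z_\pm$ as the derived zero locus of a section $s_\pm$ of a bundle $\sG_\pm$, on a projective bundle $R_\pm$ over the first copy. Since $\im z\subset A\subset\ker z$, the section vanishes on $\Sigma_\pm=\{A'=A\}\cong\B_\pm$. The data are as follows.
$$\begin{array}{c|c|c|c|c}
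 & \text{fibre of }R_\pm & \sG_\pm & \rk\sG_\pm & \operatorname{codim}\Sigma_\pm\\ \hline
+ & \text{hyperplanes }A'\subset A^+ & \Hom(N/A^+,A^+/A')\{2\} & v+n-1 & v\\
- & \text{lines }A'/A^-\subset N/A^- & \Hom(A'/A^-,A^-)\{2\} & v-1 & v+n
\end{array}$$

\smallskip\noindent\emph{Step 2: a common blow-up.}
Blowing up $\Sigma_+$ adds the choice of a hyperplane $A^-$ in both $A$ and $A'$. Blowing up $\Sigma_-$ adds the choice of a space $A^+$ of dimension $v+1$ containing both. In each case the exceptional divisor $D$ is cut out by the determinant of $A/A^-\oplus A'/A^-\to A^+/A^-$. Equivalently it is cut out by $A/A^-\to A^+/A'$, or by $L_-\to L_+$. Thus $L_+=L_-(D)$, and $\tilde s_+$ and $\tilde s_-$ are the maps
$$N/A^+\to(A/A^-)\{2\},\qquad A^+/A\to A^-\{2\}$$
induced by $z$. So the two sections have the same zero scheme over $\M$, namely
$$\fY=\{A^-\subset A,A'\subset A^+ : \im z\subset A^-,\ z(A^+)=0\}.$$
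This is a $\p^1\times\p^1$-bundle over $\B_i^{(2)}(\lambda-\alpha_i)$. By Corollary \ref{cor:dim} its dimension is $\dim\M$, which is also $\dim R_\pm-\rk\sG_\pm$. Hence both sections are regular and $\widetilde Z_+=\fY=\widetilde Z_-$. The two compositions $f_\pm\gamma_\pm$ are the same map $g:\fY\to\M\times\M$, given by $A$ and $A'$.

Since $\rk\sG_-+n<\operatorname{codim}\Sigma_-$, Lemma \ref{lem:blowup} with $m=n$ gives
$$f_{-*}L_-^n\cong g_*\big(L_-^n(nD)\big)=g_*L_+^n.$$
On the other side take $m=0$, and let $\sC$ be the cone of $\sO_{Z_+}\to\gamma_{+*}\sO_\fY$. By \eqref{eq:EF} we obtain an exact triangle
\begin{equation}\label{eq:triangle}
\sP\to\sE*\sF\to\sF*\sE\to\sP[1],\qquad\sP=K\otimes f_{+*}(\sC\otimes L_+^n)[-1].
\end{equation}
As $\sC$ is supported on $\Sigma_+$, the object $\sP$ is supported on the diagonal.

\smallskip\noindent\emph{Step 3: the cohomology of $\sP$.}
We compute $p_{1*}\sP$. Let $\pi:\p\to\M$ be the bundle of lines $L_+\subset N/A$, with relative cotangent bundle $\Omega$, and put $\sN=A^\vee\otimes L_+$. On $\Sigma_+=\B_+\subset\p$, the normal bundle of $\Sigma_+$ in $R_+$ is $\sN$, and $\sG_+$ restricts to $\Omega\{2\}$. The line bundle $f_+^*K$ is pulled back from $R_+$, and on $\Sigma_+$ it becomes $K_0=\det(A)\det(N/A)^{-1}\{2v+n-1\}$. By Lemma \ref{lem:grass}(b), $\sO_{\B_+}$ has a Koszul resolution on $\p$ with terms $\Lambda^j\sN\{-2j\}$.

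Together with Lemma \ref{lem:blowup}, this shows that $p_{1*}\sP$ is an iterated extension of the objects
$$\pi_*\big(K_0\,L_+^n\det(\sN)\otimes\Lambda^k\Omega^\vee\otimes\Sym^l\sN\otimes\Lambda^j\sN\big)[k+j-v]\{-2k-2j\},$$
where
$$v\le k\le v+n-1,\qquad0\le l\le k-v,\qquad0\le j\le v.$$
We have $\det\sN=\det(A)^{-1}L_+^v$ and $\det\Omega=\det(N/A)^{-1}L_+^{v+n}$. Hence
$$K_0\,L_+^n\det(\sN)\otimes\Lambda^k\Omega^\vee=\Omega^{v+n-1-k}\{2v+n-1\}.$$
Up to a bundle pulled back from $\M$, we are therefore pushing forward $\Omega^{v+n-1-k}\otimes L_+^{l+j}$ along a $\p^{v+n-1}$-bundle. Since $l+j\le k$, Bott's formula \eqref{eq:bott} gives zero unless $l=j=0$. In that case the object is
$$\sO_\M[2(k-v)-(n-1)]\{(n-1)-2(k-v)\},\qquad0\le k-v\le n-1.$$
So $\sH^*(p_{1*}\sP)\cong\sO_\M\otimes H^\star(\p^{n-1})$. By Lemma \ref{lem:diag}, $\sH^*(\sP)\cong\sO_\Delta\otimes H^\star(\p^{n-1})$.

\smallskip\noindent\emph{Step 4: the splitting.}
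By (\ref{co:adj}) we have $\sF_i(\lambda)=\sE_i(\lambda)_L[n+1]\{-n-1\}$, and so
$$\Hom(\sF*\sE,\sO_\Delta[k]\{l\})=\Hom\big(\sE_i(\lambda),\sE_i(\lambda)[k-n-1]\{l+n+1\}\big).$$
This is zero for $k\le n$, because $\sE_i(\lambda)$ is a sheaf. By Step 3, $\sP[1]$ is an iterated extension of objects $\sO_\Delta[k]\{l\}$ with $k\le n$. Hence the last map in \eqref{eq:triangle} is zero and $\sE*\sF\cong\sF*\sE\oplus\sP$.

\smallskip\noindent\emph{Step 5: the case $n\le0$.}
Interchange the two factors of $\M\times\M$, replace $(N,z)$ by $(N^\vee,z^\vee)$, and pass to annihilators:
$$(A^-,A,A',A^+)\longmapsto\big((A^+)^\perp,(A')^\perp,A^\perp,(A^-)^\perp\big).$$
This interchanges parts (a) and (b) of Lemma \ref{lem:grass}, including their equivariant shifts, and hence the roles of $Z_+$ and $Z_-$. It sends $(v,n)$ to $(v+n,-n)$ and $L_\pm$ to $L_\mp^{-1}$, and it preserves $K$. So it interchanges the two formulas in \eqref{eq:EF}. Steps 2 and 3 now give a triangle $\sP\to\sF*\sE\to\sE*\sF$ with $\sH^*(\sP)\cong\sO_\Delta\otimes H^\star(\p^{-n-1})$. It splits as in Step 4, since $\sE_i(\lambda-\alpha_i)=\sF_i(\lambda-\alpha_i)_L[1-n]\{n-1\}$. \qed

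\subsection{Proof of (\ref{co:supp})}

If $n\ge0$, let $\B^r=\B_i^{(r)}(\lambda)$ and $\kappa=\dim\coker\psi_i$. If $n\le0$, let $\B^r=\B_i^{(r)}(\lambda-r\alpha_i)$ and $\kappa=\dim\ker\psi_i$. In both cases $\kappa$ is an upper semicontinuous function on $\M(\lambda)$, and $\B^r$ has pure dimension $\dim\M(\lambda)-r(|n|+r)$. By Lemma \ref{lem:grass}, the image of $\B^r$ in $\M(\lambda)$ is $\{\kappa\ge r\}$, and the fibres are Grassmannians of dimension $r(\kappa-r)$.

Suppose $\B^r$ is not empty, and let $c$ be the least value of $\kappa$ on its image. We must show that $c=r$. The preimages of $\{\kappa=c\}$ in $\B^r$ and in $\B^c$ are open and non-empty. Comparing their dimensions gives
$$r(c-r)=\dim\B^r-\dim\B^c=(c-r)(|n|+c+r).$$
So $(c-r)(|n|+c)=0$. Since $c\ge r\ge0$, this forces $c=r$. \qed

\section{The rank 2 relations}\label{sec:rank2}

In this section we deduce conditions (\ref{co:serre})--(\ref{co:Eijdef}) from Proposition \ref{prop:smooth}. We do not use section \ref{sec:sl2}.

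\subsection{Convolutions of $\sE$s}

For a $G_d\times\C^\times$-scheme $F$ over $\Pi_d$, put
$$F^\natural=\fH_d(\lambda)\times_{[\Pi_d/G_d]}[F/G_d].$$
By Proposition \ref{prop:smooth}, $F^\natural$ is smooth if $F$ is. If $F$ has pure dimension, then
\begin{equation}\label{eq:dimF}
\dim F^\natural=\tfrac12\big(\dim\M(\lambda)+\dim\M(\lambda+\alpha_d)\big)+\dim F-\tfrac12\dim\rE(Q,Q).
\end{equation}
A chain of subobjects between $S$ and $V$ is the same as an invariant flag in $Q=V/S$. So the ordinary fibre product attached to a convolution of $\sE$s is $F^\natural$, where $F$ parametrizes points of $\Pi_d$ with an invariant flag of the appropriate type. By \eqref{eq:dimF}, it is also the derived fibre product as soon as $\dim F=\frac12\dim\rE(Q,Q)$.

To record line bundles we use
$$\Theta=\bigotimes_{k\in I}\big(\det(V_k)\det(S_k)\det(N_k(V))^{-1}\big)^{d_k}\{-d_kv_k\},$$
which is defined on all of $\tM(\lambda)\times\tM(\lambda+\alpha_d)$. So is $\det Q_k=\det(V_k)\det(S_k)^{-1}$.

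Let $i,j$ be adjacent and $d=re_i+e_j$. Then $\rE(Q,Q)$ consists of pairs $x:Q_i\to Q_j\{1\}$ and $y:Q_j\to Q_i\{1\}$, and $\Pi_d=\{xy=0,\ yx=0\}$. The subspace $Q_j$ is invariant when $y=0$, and $Q_i$ is invariant when $x=0$. Both loci have dimension $r=\frac12\dim\rE(Q,Q)$. Hence
\begin{equation}\label{eq:EjEi}
\sE_j*\sE_i^{(r)}=\sO_{\{y=0\}^\natural}\otimes\Theta\det(Q_i),\qquad
\sE_i^{(r)}*\sE_j=\sO_{\{x=0\}^\natural}\otimes\Theta\,Q_j^r.
\end{equation}
The extra factors appear because in the kernel applied second, $N_j$ (respectively $N_i$) contains $S_i$ in place of $V_i$ (respectively $S_j$ in place of $V_j$).

\subsection{Proof of (\ref{co:serre})}

If $i\ne j$ are not adjacent and $d=e_i+e_j$, then $\rE(Q,Q)=0$ and both flag schemes are a point. So $\sE_i*\sE_j$ and $\sE_j*\sE_i$ are both equal to $\Theta$ on $\fH_d(\lambda)$.

Now let $i,j$ be adjacent and $d=2e_i+e_j$. The flags for $\sE_i*\sE_j*\sE_i$ have the form $\ell\subset\ell\oplus Q_j\subset Q$, with $\ell$ a line in $Q_i$. Such a flag is invariant when $x$ and $y$ come from maps
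$$\bar x:Q_i/\ell\to Q_j\{1\},\qquad\bar y:Q_j\to\ell\{1\}.$$
Then $xy=0$ automatically. So $F$ is the hypersurface $\bar y\bar x=0$ in a sum of two line bundles over $\p^1$, and it has the required dimension $2$. Its components $F_1=\{\bar y=0\}$ and $F_2=\{\bar x=0\}$ are the blow-ups at the origin of the planes $\{y=0\}$ and $\{x=0\}$. They meet in their common exceptional curve $C\cong\p^1$.

Let $V'_i$ be the preimage of $\ell$ in $V_i$. The product of the three line bundles \eqref{eq:kernels} is
$$\Theta\otimes\det(V'_i)^2\det(V_i)^{-1}\det(S_i)^{-1}\otimes(Q_i/\ell)\otimes Q_j\{1\}=\Theta\otimes\ell\,Q_j\{1\}.$$
The ideal of $C$ in $F$ is the direct sum of the ideals generated by $\bar x$ and by $\bar y$. This gives the exact sequence
$$0\to\big(\sO_{F_1}\otimes(Q_i/\ell)\,Q_j^{-1}\{-1\}\big)\oplus\big(\sO_{F_2}\otimes Q_j\,\ell^{-1}\{-1\}\big)\to\sO_F\to\sO_C\to0.$$
Tensor it with $\ell\,Q_j\{1\}$ and push forward along $\pi:F\to\Pi_d$. The last term becomes $\sO_{\p^1}(-1)$ on a contracted curve, so it contributes nothing. The line bundles in the first term become $\det Q_i$ and $Q_j^2$, which are pulled back from $\Pi_d$. Therefore
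$$\pi_*(\ell\,Q_j\{1\})\cong\big(\sO_{\{y=0\}}\otimes\det Q_i\big)\oplus\big(\sO_{\{x=0\}}\otimes Q_j^2\big),$$
equivariantly for $G_d\times\C^\times$. Pull this back along the flat map $\rho$ and tensor with $\Theta$. The left side becomes $\sE_i*\sE_j*\sE_i$. By \eqref{eq:EjEi}, the right side becomes $\sE_j*\sE_i^{(2)}\oplus\sE_i^{(2)}*\sE_j$. \qed

\subsection{Proof of (\ref{co:EiFj})}\label{sec:EiFj}

Let $i\ne j$ and $d=e_i+e_j$, and put $\fD=\{0\}^\natural\subset\fH_d(\lambda)$. This smooth scheme parametrizes squares of subobjects
$$S\subset V^i,V^j\subset V,\qquad V^i\in\M(\lambda+\alpha_i),\quad V^j\in\M(\lambda+\alpha_j).$$
We regard both convolutions as kernels from $\M(\lambda+\alpha_j)$ to $\M(\lambda+\alpha_i)$.

Any diagram $V^j\subset V\supset V^i$ extends uniquely to a square, by $S=V^i\cap V^j$. Any diagram $V^j\supset S\subset V^i$ does too, by $V=(V^i\oplus V^j)/S$. This $V$ has $\mu=0$ because it is spanned by $V^i$ and $V^j$. It is stable because an invariant subspace of $\ker p$ meets $V^i$ and $V^j$ trivially, and so is concentrated both at $i$ and at $j$. These constructions work in families. So the ordinary fibre products for $\sE_i*\sF_j$ and $\sF_j*\sE_i$ are both $\fD$. By \eqref{eq:dimF} and Corollary \ref{cor:dim},
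\begin{align*}
\dim\fD&=\tfrac12\big(\dim\M(\lambda)+\dim\M(\lambda+\alpha_i+\alpha_j)\big)+\la\alpha_i,\alpha_j\ra\\
&=\tfrac12\big(\dim\M(\lambda+\alpha_i)+\dim\M(\lambda+\alpha_j)\big),
\end{align*}
which is the expected dimension. Finally, by \eqref{eq:kernels} the line bundles on $\fD$ satisfy
$$\sE_i(\lambda+\alpha_j)=\sE_i(\lambda)\otimes Q_j^{-\la\alpha_i,\alpha_j\ra},\qquad\sF_j(\lambda+\alpha_i)=\sF_j(\lambda)\otimes Q_j^{\la\alpha_i,\alpha_j\ra}.$$
So the two convolutions are pushforwards of the same line bundle on $\fD$. \qed

\subsection{Proof of (\ref{co:Edef}) and (\ref{co:Eijdef})}

By Corollary \ref{cor:dim}, $\tH_{e_i}(\lambda)$ is flat over $\alpha_i^\perp$. The line bundle $\Theta$ on it is therefore a deformation of $\sE_i$. This proves (\ref{co:Edef}).

Now let $i,j$ be adjacent and $d=e_i+e_j$. Then
$$\tPi_d=\{(x,y,t):t_i+t_j=0,\ xy=\pm t_j\},$$
with the sign fixed by $\epsilon$. This is flat over $(\alpha_i+\alpha_j)^\perp$. By Proposition \ref{prop:smooth}, so is $\tH_d(\lambda)$. Thus the line bundle $\Theta\,Q_j\{1\}$ on $\tH_d(\lambda)$ deforms its restriction to $\fH_d=\fH_d(\lambda)$. It remains to identify this restriction with $\sE_{ij}$.

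The smooth schemes $C_x=\{x=0\}^\natural$ and $C_y=\{y=0\}^\natural$ meet in $\fD$, which is a Cartier divisor in each. Flat pullback from the node $xy=0$ gives
\begin{equation}\label{eq:node}
0\to\sO_{C_y}(-\fD)\to\sO_{\fH_d}\to\sO_{C_x}\to0,\qquad\sO_{C_y}(-\fD)=Q_i\,Q_j^{-1}\{-1\}.
\end{equation}
By \eqref{eq:EjEi}, tensoring with $\Theta\,Q_j\{1\}$ turns this into
$$0\to\sE_j*\sE_i\to\sO_{\fH_d}\otimes\Theta\,Q_j\{1\}\to\sE_i*\sE_j\{1\}\to0.$$
So the middle term is the cone of a map $T:\sE_i*\sE_j[-1]\{1\}\to\sE_j*\sE_i$. The next lemma shows that $T=T_{ij}$ up to a non-zero scalar.

\begin{Lemma}
If $\sE_i*\sE_j$ and $\sE_j*\sE_i$ are non-zero, then $T\ne0$ and $T$ spans $\Hom(\sE_i*\sE_j[-1]\{1\},\sE_j*\sE_i)$.
\end{Lemma}
\begin{proof}
We first show that $\fD$ is non-empty and connected. It maps properly to the four quiver varieties containing $V,V^i,V^j,S$. These are connected, and non-empty by hypothesis. So it is enough that one of the four maps have non-empty connected fibres. We read off the fibres from Lemma \ref{lem:grass} and section \ref{sec:EiFj}, using that $\dim\ker\psi_k-\dim\coker\psi_k=\la\nu,\alpha_k\ra$ on $\M(\nu)$. Write $\p$ for lines and $\p^\vee$ for hyperplanes, and put $n_k=\la\lambda,\alpha_k\ra$. Since $\fD$ is symmetric in $i$ and $j$, there are three cases.
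\begin{itemize}
\item If $n_i,n_j<0$, the fibre over $V$ is $\p^\vee(\coker\psi_i)\times\p^\vee(\coker\psi_j)$, and both factors are non-empty.
\item If $n_i,n_j\ge0$, the fibre over $S$ is $\p(\ker\psi_i)\times\p(\ker\psi_j)$, and both factors are non-empty.
\item If $n_i\ge0>n_j$, the fibre of $C_y$ over $V^i$ is $\p(\ker\psi_i)\times\p^\vee(\coker\psi_j)$. Both factors have positive dimension, as $n_i+2\ge2$ and $n_j-1\le-2$. The fibre of $\fD$ is the zero locus of the section $x$ of $\sO(1,1)$, which is non-empty and connected.
\end{itemize}

At a point of $\fD$ the sequence \eqref{eq:node} does not split, since a local ring is indecomposable. Hence $T\ne0$.

Let $\iota$ be the inclusion of $C_y$ in $\M(\lambda)\times\M(\lambda+\alpha_d)$. The $\Hom$ space in question is $\Ext^1_{C_y}(\iota^*\sO_{C_x},\sO(-\fD))$. We have $\sH^0(\iota^*\sO_{C_x})=\sO_\fD$. The sheaf $\sH^{-1}(\iota^*\sO_{C_x})$ is supported on $\fD$, so it has no non-zero map to a line bundle on $C_y$. The space is therefore
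$$\Ext^1_{C_y}(\sO_\fD,\sO(-\fD))=H^0(\fD,\sO_\fD)^{\C^\times}.$$
This algebra is finite dimensional by (\ref{co:hom}), since $\fD$ is proper over $\M(\lambda)$. It is a domain since $\fD$ is smooth and connected. So it equals $\C$.
\end{proof}

This proves (\ref{co:Eijdef}) and completes the proof of Theorem \ref{thm:main}.

\end{document}
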